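# An exact correspondence between rank one words and rank one transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao and Hill put a Polish topology on the set $\mathcal R^*$ of non-periodic rank one words of finite measure. They proved that it has the same generic dynamical properties as the space $\mathbf R_1$ of rank one transformations. We replace this generic correspondence by one that holds at every point. There is a continuous open surjection $\mathcal R^*\to\mathbf R_1$, and there is a continuous bijection $\mathcal R^*\to\mathbf R_1$ with inverse of Baire class one. Each sends every word to a transformation isomorphic to the system it codes. This regularity is optimal. It follows that every dynamical property has exactly the same Borel class in the two spaces. We also prove uniqueness and universality theorems for $\mathcal R^*$.

## 1. Introduction

Let $G$ be the Polish group of invertible measure preserving transformations of $([0,1],\lambda)$ with the weak topology, and write $g\cdot T=gTg^{-1}$. The set $\mathbf R_1$ of rank one transformations is a dense $G_\delta$ in $G$. Its elements are ergodic, and each has a dense conjugacy class. Let $\mathcal R^*$ be the Gao–Hill space of rank one words, recalled in §2. For $V\in\mathcal R^*$, let $X_V$ be the subshift generated by $V$, with its unique non-atomic invariant probability measure.

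### Previous results

Gao and Hill define a map $\pi:\mathcal R^*\to\mathbf R_1$ by cutting and stacking.

**Theorem** ([GH1, Theorem 5.1]). *The map $\pi$ is continuous, $\pi(V)\cong X_V$ for all $V$, and for comeager many $T\in\mathbf R_1$ the set $\{V:\pi(V)\cong T\}$ is dense.*

Thus $\mathcal R^*$ is a *model* in the sense of Foreman, Rudolph and Weiss [Fo]. Consequently an isomorphism-invariant property is generic in $\mathcal R^*$ if and only if it is generic in $\mathbf R_1$.

The proof in [GH1] covers every $T$ except the odometers. Adams, Ferenczi and Petersen [AFP] closed this gap (see also Danilenko [Da]):

**(AFP)** *Every $T\in\mathbf R_1$ is isomorphic to $X_V$ for some $V\in\mathcal R^*$.*

(The finite blocks in [AFP] may end in 1s. Deleting these does not change the infinite word.) So "comeager many" can be replaced by "all". To my knowledge this is the strongest known comparison of the two spaces. Later work such as [FGHSW] characterizes particular dynamical properties in terms of the cutting and spacer parameters.

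These results compare only invariant sets, and only up to meager sets. They give no topological control of the passage from a transformation to a code. Moreover, the range of $\pi$ is meager, since each $\pi(V)$ is a translation on some interval.

### New results

**Theorem A.** *There are maps $\Phi,\Psi:\mathcal R^*\to\mathbf R_1$, each of the form $V\mapsto c(V)\cdot\pi(V)$ with $c:\mathcal R^*\to G$ continuous, with the following properties.*

1. *$\Phi$ is a continuous open surjection.*
2. *$\Psi$ is a continuous bijection, and it maps every nonempty open set to an $F_\sigma$ set with nonempty interior. Hence $\Psi^{-1}$ is of Baire class one, and $\Psi$ restricts to a homeomorphism between dense $G_\delta$ sets.*

*In particular $\Phi(V)\cong\Psi(V)\cong X_V$ for every $V$.*

This is optimal. The group $G$ is connected [K2, §2] and conjugacy classes in $\mathbf R_1$ are dense, so $\mathbf R_1$ is connected. Since $\mathcal R^*$ is zero-dimensional, every continuous map $\mathbf R_1\to\mathcal R^*$ is constant. So the Baire class in (2) cannot be lowered, and no single map satisfies both (1) and (2).

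**Corollary B.**

1. *A set $A\subseteq\mathcal R^*$, invariant or not, is comeager if and only if $\Psi(A)$ is comeager.*
2. *The measure-isomorphism relations on $\mathcal R^*$ and on $\mathbf R_1$ are Borel isomorphic. In particular, the former is the orbit equivalence relation of a Borel action of $G$.*
3. *Let $P\subseteq\mathbf R_1^n$ be isomorphism-invariant in each coordinate, and let $P^*=(\pi\times\dots\times\pi)^{-1}(P)$. For $1\le\xi<\omega_1$, the set $P$ is $\mathbf\Sigma^0_\xi$ (respectively $\mathbf\Pi^0_\xi$) in $\mathbf R_1^n$ if and only if $P^*$ is so in $(\mathcal R^*)^n$. Moreover, the same subsets of zero-dimensional Polish spaces are continuously reducible to $P$ and to $P^*$.*

Theorem A comes from a structure theorem, which needs some terminology.

- A *family* is a Polish space $Y$ with a continuous map $\pi_Y:Y\to\mathbf R_1$. Examples are $(\mathcal R^*,\pi)$ and $(\mathbf R_1,\mathrm{id})$. For a Polish space $A$, we make $Y\times A$ a family by $(y,a)\mapsto\pi_Y(y)$.
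- A *morphism* is a continuous map $f:Y\to Y'$ that has a continuous *conjugator* $c:Y\to G$, meaning that $\pi_{Y'}(f(y))=c(y)\cdot\pi_Y(y)$ for all $y$.
- An *equivalence*, written $\simeq$, is a morphism that is a homeomorphism. Its inverse is again a morphism.
- A family is an *open model* if the map $\Theta_Y:G\times Y\to\mathbf R_1$, $(g,y)\mapsto g\cdot\pi_Y(y)$, is open and onto.

Let $\mathbb N=\{0,1,\dots\}$, and let $\mathbb B=\mathbb N^{\mathbb N}$ be the Baire space.

**Theorem C.**

1. *$(\mathcal R^*,\pi)$ is an open model, and $\mathcal R^*\simeq\mathcal R^*\times\mathbb B$.*
2. *Every zero-dimensional open model $Y$ satisfies $Y\times\mathbb B\simeq\mathcal R^*$. Thus (1) characterizes $\mathcal R^*$ among zero-dimensional families, up to equivalence.*
3. *A family is an open model if and only if it is the image of $\mathcal R^*$ under an open surjective morphism.*
4. *Every zero-dimensional family is equivalent to a closed subfamily of $\mathcal R^*$.*

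The first assertion of (1) already implies the density statement of Gao and Hill for all $T$; see (O1) below.

We use the replacement schemes of [GH2] and the standard techniques of modifying and relabelling Rokhlin towers. The plan of §§4–5 imitates the stability theorems of infinite-dimensional topology. Lemma 5.1 is a fibrewise form of the Alexandrov–Urysohn argument [K1, 7.7], and no novelty is claimed for it.

## 2. Preliminaries

We use freely that in a zero-dimensional Polish space every open cover of an open set is refined by a countable partition into clopen sets. An *identity neighbourhood* is a neighbourhood of $1$ in $G$.

### Open models

All conjugacy classes in $\mathbf R_1$ are dense, so its only nonempty invariant open subset is $\mathbf R_1$ itself. This gives (O1), and the surjectivity in (O2).

**(O1)** In an open model every rank one isomorphism class is dense, because $G\cdot\pi_Y(U)=\mathbf R_1$ for every nonempty open $U$.

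**(O2)** A nonempty family $Y$ is an open model provided that $N\cdot\pi_Y(U)$ is a neighbourhood of $\pi_Y(y)$ whenever $U$ is a neighbourhood of $y$ and $N$ is an identity neighbourhood.

**(O3)** Let $f:Y\to Y'$ be an open surjective morphism. Then $Y$ is an open model if and only if $Y'$ is. Indeed, $\Theta_Y$ is $\Theta_{Y'}$ composed with the continuous open surjection $(g,y)\mapsto(gc(y)^{-1},f(y))$.

### Words

Let $\mathcal F$ be the set of finite words over $\{0,1\}$ that begin and end with $0$. Write $|v|$ for the length of $v$ and $|v|_0$ for its number of zeros. For $v,w\in\mathcal F$, write $v\preceq w$ if
$$w=v1^{a_1}v\cdots1^{a_{m-1}}v$$
for some $m\ge1$ and $a_i\ge0$. For an infinite word $V$, write $v\preceq V$ if $V=v1^{a_1}v1^{a_2}\cdots$.

These decompositions are unique, since each copy of $v$ starts at the first $0$ after the preceding copy. Let $E(v,w)$ be the set of starting positions of the displayed copies of $v$ in $w$, counted from $0$. Let $a(v,V)=(a_i)_{i\ge1}$. Since $a(v,V)_i=a(0,V)_{i|v|_0}$, the word $V$ is periodic if and only if $a(v,V)$ is periodic.

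Call $z\ge1$ a *block length* of a sequence $a$ if $a_{i+z}=a_i$ for all $i$ not divisible by $z$. The words $w$ with $v\preceq w\preceq V$ are exactly the words $v1^{a_1}\cdots1^{a_{z-1}}v$ with $z$ a block length of $a=a(v,V)$.

A *generating sequence* for $V$ is a sequence $0=v_0\preceq v_1\preceq\cdots$ of distinct prefixes of $V$. The set $\mathcal R^*$ consists of the non-periodic $V$ that have a generating sequence with
$$\delta(V):=\lim_n|v_n|_0/|v_n|>0 .$$
The following fact is known from [GH2]. We include a short proof.

**Lemma 2.1.** *If $V$ is non-periodic, $(v_n)$ is a generating sequence for $V$, and $v\preceq V$, then $v\preceq v_n$ for all large $n$.*

*Proof.* The numbers $z=|v|_0$ and $z_n=|v_n|_0$ are block lengths of $a=a(0,V)$. Since $z_n\mid z_{n+1}$, the number $\gcd(z,z_n)$ is eventually a constant $d$. It suffices to show that $d=z$.

Suppose $d<z$, and let $i$ be a positive multiple of $z$. Choose a large $n$ with $z_n>i$, and $k\ge0$ with $kz_n\equiv d\pmod z$. Then $a_i=a_{i+kz_n}=a_d$. So $a$ has period $z$, a contradiction. ∎

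It follows that $\delta(V)=\inf\{|v|_0/|v|:v\preceq V\}$. For $v\preceq V\in\mathcal R^*$, it also follows that every block length of $a(v,V)$ has arbitrarily large multiples that are block lengths. Since $a(v,V)$ is not identically zero, it therefore has infinitely many nonzero terms.

### The topology

Put $[v]=\{V\in\mathcal R^*:v\preceq V\}$. The Polish topology of Gao and Hill is generated by the sets $[v]$ and the sets $\{\delta\ge r\}$, $r\in\mathbb Q$. This is [GH1, Proposition 6.3], since the quantity $L(V,v)$ used there equals $1-\delta(V)|v|/|v|_0$.

Every finite prefix of $V$ is a locally constant function of $V$. Failure of $v\preceq V$ is witnessed by a finite prefix, so $[v]$ is clopen. The infimum formula shows that $\{\delta<r\}$ is open, so $\delta$ is continuous. For $I=[r,r')$ with rational endpoints, put
$$[v;I]=\{V\in[v]:\delta(V)\in I\}.$$
These sets are clopen. By Lemma 2.1, for each $u$ those with $u\preceq v$ form a basis of $[u]$.

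### Towers

To define $\pi(V)$, Gao and Hill use the *canonical* generating sequence $(v_n)$ of $V$. We need only that each $v_n$ is a locally constant function of $V$ [GH1, Lemma 3.8]. They cut and stack according to $(v_n)$, starting from $[0,\delta(V))$ and taking spacers successively from the unused part of $[0,1]$. The levels of the $n$-th tower are intervals whose endpoints are multiples of $\delta(V)$, with coefficients depending only on $v_0,\dots,v_n$.

Let $v\preceq V$ and $0\le i<|v|$, and choose $n$ with $v\preceq v_n$. Let $L_{v,i}(V)$ be the union of the levels numbered $p+i$, $p\in E(v,v_n)$, of the $n$-th tower. This does not depend on $n$. Working modulo null sets, the construction gives:

**(T1)** The sets $L_{v,i}(V)=\pi(V)^iL_{v,0}(V)$, $i<|v|$, are disjoint and have measure $\delta(V)/|v|_0$.

**(T2)** If $v\preceq w\preceq V$, then $L_{v,i}(V)=\bigcup_{p\in E(v,w)}L_{w,p+i}(V)$.

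**(T3)** Every measurable set is approximated arbitrarily well by unions of levels $L_{v_n,i}(V)$ as $n\to\infty$.

**(T4)** The map $V\mapsto L_{v,i}(V)$ is continuous from $[v]$ to the measure algebra.

Let $w,w'\in\mathcal F$ have equal length. For a finite or infinite word $x\succeq w$, let $x'$ be obtained by replacing each displayed copy of $w$ by $w'$.

**Lemma 2.2 (replacement).** *The map $V\mapsto V'$ is a bijection $[w]\to[w']$. There is a unique $c(V)\in G$ with*
$$c(V)L_{x,i}(V)=L_{x',i}(V')\qquad(w\preceq x\preceq V,\ i<|x|),$$
*and $c(V)\cdot\pi(V)=\pi(V')$. If also $|w|_0=|w'|_0$, then $V\mapsto V'$ preserves $\delta$ and is an equivalence with conjugator $c$.*

*Proof.* Since $a(w',V')=a(w,V)$, the word $V'$ is non-periodic. For large $n$, the sequence $0,v_n',v_{n+1}',\dots$ generates it. We have $|x'|=|x|$ and $|x'|_0/|w'|_0=|x|_0/|w|_0$, and hence $\delta(V')/|w'|_0=\delta(V)/|w|_0$. So $V'\in[w']$. The reverse replacement is the inverse map.

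By (T1), the $x$-tower of $V$ and the $x'$-tower of $V'$ have the same height and width. By (T2), the two systems of towers are nested in the same way. By (T3), matching their levels defines a unique automorphism $c(V)$ of the measure algebra. It intertwines $\pi(V)$ and $\pi(V')$ on all levels except the top ones, whose measures tend to $0$. So it conjugates $\pi(V)$ to $\pi(V')$.

Suppose $|w|_0=|w'|_0$. Then $\delta$ is preserved and $[x;I]$ is mapped onto $[x';I]$, so the map is a homeomorphism. If $V_k\to V$ and $w\preceq x\preceq V$, then for large $k$
$$\lambda\big(c(V_k)L_{x,i}(V)\triangle c(V)L_{x,i}(V)\big)\le\lambda\big(L_{x,i}(V)\triangle L_{x,i}(V_k)\big)+\lambda\big(L_{x',i}(V_k')\triangle L_{x',i}(V')\big).$$
The right side tends to $0$ by (T4). So $c(V_k)\to c(V)$ by (T3). ∎

For $W_1,W_2\in[v]$ and $g\in G$, put
$$D_v(g;W_1,W_2)=\sum_{i<|v|}\lambda\big(gL_{v,i}(W_1)\triangle L_{v,i}(W_2)\big).$$
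Let $N$ be an identity neighbourhood. Call $(v,I)$ *$N$-small, with constant $\varepsilon>0$*, if the conditions $W_1,W_2\in[v;I]$ and $D_v(g;W_1,W_2)<\varepsilon$ imply $g\in N$.

**Lemma 2.3.** *The sets $[v;I]$ with $(v,I)$ $N$-small form a basis of $\mathcal R^*$.*

*Proof.* Fix $V$. By (T3) there are $u\preceq V$ and $\varepsilon>0$ such that $D_u(g;V,V)<3\varepsilon$ implies $g\in N$. By (T4), $V$ has a neighbourhood $O\subseteq[u]$ with $D_u(1;W,V)<\varepsilon$ for all $W\in O$. If $u\preceq v$, then $D_u\le D_v$ by (T2). The triangle inequality now shows that $(v,I)$ is $N$-small whenever $u\preceq v$ and $[v;I]\subseteq O$. ∎

## 3. The space $\mathcal R^*$ is an open model

We first show that any Rokhlin tower of a rank one transformation is close to a tower coming from a code.

**Lemma 3.1.** *Let $S\in\mathbf R_1$, $v\in\mathcal F$, $h=|v|$ and $\eta>0$. Suppose $F,SF,\dots,S^{h-1}F$ are disjoint. Then there are $W\in[v]$ and $g\in G$ with $g\cdot\pi(W)=S$ and $\lambda(gL_{v,0}(W)\triangle F)<\eta$.*

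*Proof.* By (AFP), after a conjugation we may assume $S=\pi(V)$. Let $w$ be a late term of a generating sequence for $V$. Put $H=|w|$, $L_i=L_{w,i}(V)$ and
$$E_0=\{i<H:\lambda(L_i\cap F)>\tfrac12\lambda(L_i)\}.$$
The set $\bigcup_{i\in E_0}L_i$ is a best approximation to $F$ by a union of these levels. So we may choose $w$ such that it is within $\eta/2$ of $F$, and such that $H\ge2h$ and $3h/H<\eta/2$.

Distinct elements of $E_0$ differ by at least $h$. Indeed, if $i,i+k\in E_0$ with $0<k<h$, then the disjoint sets $F$ and $S^kF$ would each fill more than half of $L_{i+k}$. Hence distinct elements of
$$E=(E_0\cap[h,H-2h])\cup\{0,H-h\}$$
also differ by at least $h$. Moreover $|E\triangle E_0|\le3h$.

Let $w'$ be the word of length $H$ with a copy of $v$ starting at each position in $E$, and with 1s elsewhere. Then $w'\in\mathcal F$, $v\preceq w'$ and $E(v,w')=E$. Apply Lemma 2.2 and put $W=V'$, $g=c(V)^{-1}$. Then $g\cdot\pi(W)=S$, and $gL_{v,0}(W)=\bigcup_{i\in E}L_i$ is within $\eta$ of $F$. ∎

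**Proposition 3.2.** *$(\mathcal R^*,\pi)$ is an open model.*

*Proof.* We verify (O2). By Lemma 2.3 it suffices to consider $V\in U=[v;I]$, where $(v,I)$ is $N$-small with constant $\varepsilon$. Write $I=[r,r')$, $h=|v|$, $T=\pi(V)$ and $F_0=L_{v,0}(V)$. By (T1), $r\le|v|_0\lambda(F_0)<r'$.

We first enlarge the tower slightly, to make the left inequality strict. Since $a(v,V)$ has infinitely many nonzero terms, there is $w$ with $v\preceq w\preceq V$ and $|w|\ge(m+1)h$, where $m=|E(v,w)|$. For $B\subseteq L_{w,0}(V)$ put
$$F=\bigcup_{p\in E(v,w)}T^p\big(L_{w,0}(V)\setminus B\big)\ \cup\ \bigcup_{k=0}^{m}T^{kh}B .$$
The sets $F,TF,\dots,T^{h-1}F$ are disjoint. Also $\lambda(F)=\lambda(F_0)+\lambda(B)$ and $\lambda(F\triangle F_0)\le(2m+1)\lambda(B)$. So if $\lambda(B)$ is small and positive, the pair $(S,A)=(T,F)$ satisfies
$$r<|v|_0\,\lambda(A)<r',\qquad\sum_{i<h}\lambda(S^iA\triangle T^iF_0)<\varepsilon.\tag{1}$$

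For $S\in\mathbf R_1$, put $F_S=F\setminus\bigcup_{0<i<h}S^iF$. The sets $S^iF_S$, $i<h$, are disjoint and depend continuously on $S$, and $F_T=F$. Hence $(S,F_S)$ satisfies (1) for all $S$ in a neighbourhood of $T$.

Fix such an $S$. Lemma 3.1 with small $\eta$ gives $W\in[v]$ and $g\in G$ such that $g\cdot\pi(W)=S$ and $(S,gL_{v,0}(W))$ satisfies (1). The first part of (1) gives $\delta(W)\in I$, so $W\in U$. Since $S^igL_{v,0}(W)=gL_{v,i}(W)$, the second part gives $D_v(g;W,V)<\varepsilon$, so $g\in N$. Thus $S\in N\cdot\pi(U)$. ∎

## 4. The space $\mathcal R^*$ absorbs the Baire space

For a finite sequence $b$ of natural numbers, define the *cell*
$$[v;I;b]=\{V\in[v;I]:a(v,V)\text{ begins with }b\}.$$
Cells are clopen.

**Lemma 4.1.** *For each identity neighbourhood $N$, every open subset of $\mathcal R^*$ is a countable disjoint union of cells $[v;J;b]$ with $(v,J)$ $N$-small.*

*Proof.* Write the open set as $\bigcup_k[u_k;I_k]$ with each $(u_k,I_k)$ $N$-small. It suffices to partition the $k$-th set minus the earlier ones. Cut $I_k$ at the endpoints of $I_0,\dots,I_{k-1}$. For each resulting half-open interval $J$, the pair $(u_k,J)$ is $N$-small, and the part of the difference where $\delta\in J$ is
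$$A=[u_k;J]\setminus\bigcup\{[u_l]:l<k,\ J\subseteq I_l\}.$$
For $V\in A$, a finite prefix of $V$ witnesses that $V$ lies in none of these $[u_l]$. So $[u_k;J;b]\subseteq A$ for some initial segment $b$ of $a(u_k,V)$. Taking the shortest such $b$ for each $V$ gives a partition of $A$. ∎

The next lemma is the main combinatorial step. It writes an arbitrary integer into a word, reversibly, and changes the towers very little.

**Lemma 4.2.** *Let $U=[v;I;b]$ be a cell and let $0<\varepsilon<1$. There is an equivalence $f$ from $U\times\mathbb N$ onto a clopen subset of $U$, with a conjugator $c$ satisfying $D_v(c(V,j);V,f(V,j))<\varepsilon$ for all $(V,j)$.*

*Proof.* **Definition.** Let $m$ be the length of $b$. Given $(V,j)$, put $a=a(v,V)$. Let $y$ be the least block length of $a$ such that at least three of $a_{m+1},\dots,a_{y-1}$ are nonzero and the sum $s=a_{m+1}+\dots+a_{y-1}$ exceeds $j$. Let $z$ be the least block length of $a$ that is a multiple of $y$ and exceeds $2y/\varepsilon$. Both exist by the remarks after Lemma 2.1.

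For $k\ge0$, call the terms of a sequence in positions $ky+1,\dots,ky+y-1$ its *$k$-th block*. All blocks of $a$ equal $\beta=(a_1,\dots,a_{y-1})$. Let
$$\beta'=(a_1,\dots,a_m,\ j,\ 0,\dots,0,\ s-j),$$
also of length $y-1$. It has the same sum as $\beta$. It differs from $\beta$, because it has at most two nonzero terms after position $m$.

Obtain $a'$ from $a$ by replacing the $k$-th block by $\beta'$ whenever $z\mid ky$. Put
$$f(V,j)=v1^{a_1'}v1^{a_2'}\cdots .$$
This is the result of replacing $w=v1^{a_1}\cdots1^{a_{z-1}}v$ by $w'=v1^{a_1'}\cdots1^{a'_{z-1}}v$ in $V$. These two words have the same length and the same number of zeros, and $a'$ begins with $b$. So $f(V,j)\in U$ by Lemma 2.2. Let $c(V,j)$ be the conjugator given by that lemma.

**The estimate.** The increasing enumerations of $E(v,w)$ and $E(v,w')$ agree after their first $y$ terms. Each level of the $w'$-tower has measure at most $1/(z|v|)$. So (T2) gives
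$$D_v(c(V,j);V,f(V,j))\le|v|\cdot2y\cdot\frac1{z|v|}<\varepsilon .$$

**Continuity and openness.** Whether a given integer is a block length of $a(v,V)$ is a locally constant condition on $V$. So $y,z,w,w'$ are locally constant functions of $(V,j)$. By Lemma 2.2, $f$ is continuous and open, and $c$ is continuous.

**Injectivity.** From $a'$ we read $j=a'_{m+1}$. The number $y-1$ is the least index $i>m+1$ with $a'_i\neq0$. Since $z>y$, block number $1$ of $a'$ is $\beta$. Resetting all blocks to $\beta$ recovers $a$.

**The image is closed.** Suppose $f(V_n,j_n)\to W$. Then $W\in U$, and the corresponding sequences $a'^{(n)}$ converge pointwise to $e=a(v,W)$. The sequence $e$ has a nonzero term beyond position $m+1$. By the decoding just described, the data $j,y,\beta,\beta'$ attached to $(V_n,j_n)$ are eventually constant.

Choose a block length $t\ge y$ of $e$. Then $e_{ty+i}=e_i$ for $0<i<y$, so the $t$-th block of $e$ is $\beta'$. For large $n$ the $t$-th block of $a'^{(n)}$ is therefore $\beta'\ne\beta$, which forces $z_n\mid ty$.

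Passing to a subsequence, we may assume that $z_n$ is constant, and then that $w$ and $w'$ are constant. Then $W\in[w']$. By Lemma 2.2, $V_n$ converges to the word $V$ obtained from $W$ by the reverse replacement. We have $V\in U$, and $W=f(V,j)$ by continuity. ∎

**Lemma 4.3.** *For every open $U\subseteq\mathcal R^*$ and every identity neighbourhood $N$, there is an equivalence $k:U\times\mathbb N\to U$ with a conjugator taking values in $N$.*

*Proof.* By Lemma 4.1 we may assume that $U=[v;I;b]$ with $(v,I)$ $N$-small. Lemma 4.2 gives an equivalence $f$ from $U\times\mathbb N$ onto a clopen subset of $U$, with conjugator in $N$. Let $R=U\setminus f(U\times\mathbb N)$, and put
$$k(V,j)=\begin{cases}f(V,j)&V\notin R,\\ V&V\in R,\ j=0,\\ f(V,j-1)&V\in R,\ j\ge1.\end{cases}$$
The three cases are clopen, and their images form a clopen partition of $U$. So $k$ is as required. ∎

**Proposition 4.4.** $\mathcal R^*\times\mathbb B\simeq\mathcal R^*$.

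*Proof.* Fix complete compatible metrics on $\mathcal R^*$ and $G$. We construct equivalences $h_n:\mathcal R^*\times\mathbb N^n\to\mathcal R^*$ with conjugators $c_n$, starting from $h_0=\mathrm{id}$ and $c_0=1$.

Given $h_n$ and $c_n$, use continuity to choose a partition $\mathcal P_n$ of $\mathcal R^*\times\mathbb N^n$ into nonempty clopen sets $P=U\times\{s\}$ such that:

- $U$ and $h_n(P)$ have diameter at most $2^{-n}$;
- $c_n(P)N_P$ has diameter at most $2^{-n}$ for some identity neighbourhood $N_P$;
- if $n>0$, then $P\subseteq P^-\times\mathbb N$ for some $P^-\in\mathcal P_{n-1}$.

Lemma 4.3 gives an equivalence $k_P:U\times\mathbb N\to U$ with a conjugator $e_P$ taking values in $N_P$. For $(V,s)\in P$, put
$$h_{n+1}(V,s,j)=h_n(k_P(V,j),s),\qquad c_{n+1}(V,s,j)=c_n(k_P(V,j),s)\,e_P(V,j).$$
Then $h_{n+1}$ is an equivalence with conjugator $c_{n+1}$, and
$$h_{n+1}(P\times\mathbb N)=h_n(P),\qquad c_{n+1}(P\times\mathbb N)\subseteq c_n(P)N_P.\tag{2}$$

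By (2), the functions $h_n(V,\alpha|n)$ and $c_n(V,\alpha|n)$ converge uniformly on $\mathcal R^*\times\mathbb B$. Their limits $h$ and $c$ are continuous, and $\pi(h(V,\alpha))=c(V,\alpha)\cdot\pi(V)$.

For $P\in\mathcal P_n$ let $\widehat P=\{(V,\alpha):(V,\alpha|n)\in P\}$. The sets $\widehat P$ form a refining sequence of clopen partitions of $\mathcal R^*\times\mathbb B$, and the sets $h_n(P)$ form one of $\mathcal R^*$. In both cases the mesh tends to $0$ in a complete metric. So each space is naturally homeomorphic to the space of branches of its tree of partition elements. By (2), the map $\widehat P\mapsto h_n(P)$ is an isomorphism of these trees, and $h(\widehat P)\subseteq h_n(P)$. Hence $h$ is the induced homeomorphism. ∎

Propositions 3.2 and 4.4 prove Theorem C(1).

## 5. Uniqueness, universality and the open surjection

**Lemma 5.1.** *Let $p:Z\to Y$ be a continuous open surjection of nonempty zero-dimensional Polish spaces. Define $\bar p:Z\times\mathbb B\to Y$ by $\bar p(z,\alpha)=p(z)$. There is a homeomorphism $\phi:Y\times\mathbb B\to Z\times\mathbb B$ with $\bar p(\phi(y,\alpha))=y$.*

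*Proof.* Fix a complete compatible metric on $Z\times\mathbb B$. Call a clopen set $A\subseteq Z\times\mathbb B$ *full* if $\bar p(A)=Y$. We claim that, given $\varepsilon>0$, every full $A$ has a partition into full sets $A_j$, $j\in\mathbb N$, such that for each $j$ every $y\in Y$ has a neighbourhood $O$ with $\operatorname{diam}(A_j\cap\bar p^{-1}O)\le\varepsilon$.

To see this, partition $A$ into countably many nonempty clopen rectangles $C\times D$ of diameter at most $\varepsilon$. Partition each open set $p(C)$ into clopen subsets of $Y$, and cut $C$ accordingly. Then cut each $D$ into infinitely many nonempty clopen sets. Enumerate the resulting rectangles as $R_0,R_1,\dots$.

Each $\bar p(R_i)$ is clopen, and each $y$ lies in infinitely many of these sets. Let $i_0(y)<i_1(y)<\cdots$ be their indices. Each $i_j$ is locally constant. So the sets $A_j=\{x:x\in R_{i_j(\bar p(x))}\}$ prove the claim.

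Iterate the claim, starting from $Z\times\mathbb B$ and using $\varepsilon=2^{-n}$ at step $n$. This gives full sets $A_s$ indexed by finite sequences $s$. Let $\phi(y,\alpha)$ be the unique point of $\bigcap_nA_{\alpha|n}\cap\bar p^{-1}(y)$. This is a bijection. It is continuous by the diameter condition, and its inverse is continuous because the $A_s$ are clopen. ∎

We use two classical facts. Every nonempty Polish space is a continuous open image of $\mathbb B$ [K1, 7.14]. Every zero-dimensional Polish space embeds as a closed subset of $\mathbb B$ [K1, 7.8].

**Proof of Theorem C(2)–(4).** Let $Y$ be a nonempty zero-dimensional family, and consider the closed set
$$\Gamma=\{(V,g,y)\in\mathcal R^*\times G\times Y:g\cdot\pi(V)=\pi_Y(y)\}.$$
The projection of $\Gamma\cap(U\times O\times U')$ to $Y$ is $U'\cap\pi_Y^{-1}(O\cdot\pi(U))$. So the projection $\Gamma\to Y$ is open and onto, by Proposition 3.2. If $Y$ is an open model, then by symmetry the projection $\Gamma\to\mathcal R^*$ is also open and onto. Put $Z=\mathbb B$, and fix a continuous open surjection $(p,\gamma,p'):Z\to\Gamma$.

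(2) If $Y$ is an open model, then both $p$ and $p'$ are open surjections. By Lemma 5.1,
$$\mathcal R^*\times\mathbb B\ \simeq\ (Z,\pi\circ p)\times\mathbb B\ \simeq\ (Z,\pi_Y\circ p')\times\mathbb B\ \simeq\ Y\times\mathbb B .$$
The middle equivalence is the identity map, with conjugator $\gamma$. Now apply Proposition 4.4.

(4) For arbitrary $Y$ as above, Lemma 5.1 gives a continuous section $\sigma$ of $p'$. Then $p\circ\sigma:Y\to\mathcal R^*$ is a morphism, with conjugator $y\mapsto\gamma(\sigma(y))^{-1}$. Let $\iota:Y\to\mathbb B$ be a closed embedding. Then $(p\circ\sigma,\iota)$ is an equivalence onto a closed subfamily of $\mathcal R^*\times\mathbb B\simeq\mathcal R^*$.

(3) Let $M$ be any open model, and let $f:\mathbb B\to M$ be a continuous open surjection. By (O3), $Y=(\mathbb B,\pi_M\circ f)$ is a zero-dimensional open model. By (2), we get an open surjective morphism $\mathcal R^*\simeq Y\times\mathbb B\to Y\to M$. The converse follows from (O3). ∎

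Taking $M=(\mathbf R_1,\mathrm{id})$ proves Theorem A(1).

## 6. The continuous bijection

We construct a zero-dimensional open model $Y$ and a bijective morphism $Y\times\mathbb B\to\mathbf R_1$. The factor $\mathbb B$ will parametrize the orbits of a free circle action. The space $Y$ will be the orbit space with a finer topology. To keep $Y$ an open model, we need the following lemma.

**Lemma 6.1.** *Let $T,S\in\mathbf R_1$ and $0<t<1$. There are $g_n\in G$, each equal to the identity off a set of measure at most $2t$, such that for all measurable $A,B$,*
$$\lambda\big((g_n\cdot T)A\cap B\big)\longrightarrow(1-t)\,\lambda(TA\cap B)+t\,\lambda(SA\cap B).$$

*Proof.* Let $P$ be a measurable map from $[0,1]$ to a finite set. For $R\in G$, let $J_R(P)$ be the law of $(P,P\circ R)$. It suffices to find $g$, with support as stated, such that $J_{g\cdot T}(P)$ is as close as we wish to $(1-t)J_T(P)+tJ_S(P)$ in total variation. Applying this to the $n$-th dyadic partition with error $1/n$ then gives $g_n$.

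Take a Rokhlin tower for $T$ with base $F$, large height $H$, and measure greater than $1-1/H$. Partition $F$ according to the name $(P(x),\dots,P(T^{H-1}x))$. Let $F'\subseteq F$ contain exactly the fraction $t$ of each piece. Change $P$ on the column over $F'$ so that, in normalized measure on $F'$, the new names have the law of $(P,P\circ S,\dots,P\circ S^{H-1})$. Call the new map $P'$.

Let $\Omega$ be the tower without its top level, so $\lambda(\Omega)>1-2/H$. The contribution of $\Omega$ to $J_T(P')$ is $(1-t)$ times its contribution to $J_T(P)$, plus $t\lambda(\Omega)J_S(P)$. Hence
$$J_T(P')=(1-t)J_T(P)+tJ_S(P)+O(1/H).\tag{3}$$
In particular, the laws of $P'$ and $P$ differ by $O(1/H)$. Change $P'$ on a set of measure $O(1/H)$ to get a map $P''$ with exactly the law of $P$. Then (3) also holds for $P''$.

For large $H$, the set $D=\{P''\ne P\}$ has measure at most $2t$. The maps $P$ and $P''$ have the same distribution on $D$. So there is $g\in G$, equal to the identity off $D$, with $P\circ g=P''$. Then $J_{g\cdot T}(P)=J_T(P'')$. ∎

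### The orbit space

Let $K\le G$ be the circle group that rotates $[0,\frac12)$ modulo $\frac12$ and fixes $[\frac12,1]$ pointwise. It acts freely on $\mathbf R_1$ by conjugation. Indeed, if $k\in K\setminus\{1\}$ commuted with $T$, its fixed set $[\frac12,1]$ would be $T$-invariant, contradicting ergodicity.

Since $K$ is compact, $Q=\mathbf R_1/K$ is Polish. The quotient map $q:\mathbf R_1\to Q$ is open. Gleason's theorem [Gl] states that a free action of a compact Lie group on a completely regular space is locally trivial. So $Q$ is covered by open sets $O$ having continuous sections $s_O$ for which
$$K\times O\to q^{-1}(O),\qquad(k,y)\mapsto k\cdot s_O(y)\tag{4}$$
is a homeomorphism.

Let $(A_m)$ be dense in the measure algebra. Then $\rho(R,S)=\sum_m2^{-m}\lambda(RA_m\triangle SA_m)$ is a compatible metric on $G$. Let $(S_i)$ be dense in $\mathbf R_1$, and put
$$\varphi_i(T)=\min_{k\in K}\rho(k\cdot T,S_i).$$
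These functions are continuous and $K$-invariant, so we also regard them as functions on $Q$.

For each nonempty finite $\Lambda\subseteq\mathbb N\times\mathbb Q$, put
$$\theta_\Lambda=\sup_{S\in\mathbf R_1}\ \min_{(i,r)\in\Lambda}\big(\varphi_i(S)-r\big).$$
Fix a real number $\theta$ different from all of these countably many numbers.

The sets $\{\varphi_i<r+\theta\}$, for $i\in\mathbb N$ and $r\in\mathbb Q$, are the $q$-images of a basis of balls, so they form a basis of $Q$. Let $Y$ be the set $Q$ with the topology generated by these sets and their complements. Then $Y$ is zero-dimensional, and it is Polish by [K1, 13.2 and 13.3]. Every open subset of $Y$ is $F_\sigma$ in $Q$. For $U\subseteq Y$, write $U^\circ$ for its interior in $Q$.

**Lemma 6.2.** *Let $U$ be open in $Y$, let $q(T)\in U$, and let $N$ be an identity neighbourhood. Then $q(g\cdot T)\in U^\circ$ for some $g\in N$. In particular, $U^\circ\neq\emptyset$.*

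*Proof.* We may assume that
$$U=O\cap\bigcap_{(i,r)\in\Lambda}\{\varphi_i\ge r+\theta\},$$
with $O$ open in $Q$ and $\Lambda$ finite and nonempty. The point $T$ shows that $\theta_\Lambda\ge\theta$, and hence $\theta_\Lambda>\theta$. So there is $S\in\mathbf R_1$ with $\varphi_i(S)>r+\theta$ for all $(i,r)\in\Lambda$.

Choose $t\in(0,1)$ so small that every $g$ supported on a set of measure at most $2t$ lies in $N$ and satisfies $q(g\cdot T)\in O$. Let $(g_n)$ be given by Lemma 6.1. For $R\in G$ we have
$$\rho(k\cdot R,S_i)=\sum_m2^{1-m}\Big(\lambda(A_m)-\lambda\big(Rk^{-1}A_m\cap k^{-1}S_iA_m\big)\Big).$$
Therefore
$$\rho\big(k\cdot(g_n\cdot T),S_i\big)\to(1-t)\,\rho(k\cdot T,S_i)+t\,\rho(k\cdot S,S_i).$$
The same formula shows that the functions $k\mapsto\rho(k\cdot R,S_i)$, $R\in G$, are equicontinuous. So the convergence is uniform on $K$. Taking minima gives, for $(i,r)\in\Lambda$,
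$$\liminf_n\varphi_i(g_n\cdot T)\ge(1-t)\varphi_i(T)+t\varphi_i(S)>r+\theta .$$
So $g=g_n$ works for large $n$. ∎

Partition $Y$ into clopen sets $Y_j$, each contained in a $Q$-open set $O_j$ that has a section $s_j$ as in (4). Define $s:Y\to\mathbf R_1$ by $s=s_j$ on $Y_j$. This map is continuous.

**Lemma 6.3.** *$(Y,s)$ is an open model.*

*Proof.* We verify (O2). Let $y\in U\subseteq Y_j$ with $U$ open in $Y$, let $T=s(y)$, and let $N$ be an identity neighbourhood. Choose an open identity neighbourhood $N_0$ with $N_0^{-1}N_0\subseteq N$. By (4), the sets
$$\Omega=(K\cap N_0)\cdot s_j(O_j),\qquad\Omega'=\Omega\cap q^{-1}(U^\circ)=(K\cap N_0)\cdot s(U^\circ)$$
are open in $\mathbf R_1$, and $T\in\Omega$.

Apply Lemma 6.2 with the identity neighbourhood $\{g\in N_0:g\cdot T\in\Omega\}$. We get $g\in N_0$ with $g\cdot T\in\Omega'$. Then $g^{-1}\cdot\Omega'$ is an open neighbourhood of $T$ contained in $N\cdot s(U)$. ∎

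**Proof of Theorem A(2).** Identify $K$ with $[0,1)$ modulo $1$. Starting from $[0,1)$, repeatedly split each interval $[a,a+l)$ into the intervals
$$\big[a+l(1-2^{-i}),\ a+l(1-2^{-i-1})\big),\qquad i\in\mathbb N.$$
The closure of each piece lies in its parent, and the lengths tend to $0$. This defines a continuous bijection $\kappa:\mathbb B\to K$ that maps cylinders onto half-open intervals.

Define
$$\Psi_0:Y\times\mathbb B\to\mathbf R_1,\qquad\Psi_0(y,\alpha)=\kappa(\alpha)\cdot s(y).$$
This is a morphism with conjugator $\kappa(\alpha)$. It is bijective, because $K$ acts freely and $s$ selects one point from each orbit.

Let $U\subseteq Y_j$ be nonempty and open in $Y$, and let $C\subseteq\mathbb B$ be a cylinder. Under (4), the set $\Psi_0(U\times C)$ corresponds to $\kappa(C)\times U\subseteq K\times O_j$. This set is $F_\sigma$, and it has nonempty interior by Lemma 6.2. Every nonempty open subset of $Y\times\mathbb B$ is a countable union of such rectangles. So its image is $F_\sigma$ with nonempty interior.

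By Lemma 6.3 and Theorem C(2), there is an equivalence $h:\mathcal R^*\to Y\times\mathbb B$. Put $\Psi=\Psi_0\circ h$. It is a bijective morphism that maps nonempty open sets to $F_\sigma$ sets with nonempty interior. In particular, $\Psi^{-1}$ is of Baire class one.

The set $D$ of continuity points of $\Psi^{-1}$ is therefore a dense $G_\delta$ [K1, 24.14]. The set $\Psi^{-1}(D)$ is $G_\delta$. It is dense, because the image of every nonempty open set has nonempty interior and so meets $D$. Finally, $\Psi$ restricts to a homeomorphism $\Psi^{-1}(D)\to D$. ∎

## 7. Proof of Corollary B

Part (1) holds because $\Psi$ is a bijection that restricts to a homeomorphism between dense $G_\delta$ sets.

Part (2) holds because $\Psi$ is a Borel isomorphism with $\Psi(V)\cong X_V$. The required action is $(g,V)\mapsto\Psi^{-1}(g\cdot\Psi(V))$.

For (3), let $f=\Phi\times\dots\times\Phi$. It is a continuous open surjection, and $P^*=f^{-1}(P)$ by invariance of $P$. If $P$ is $\mathbf\Sigma^0_\xi$, then so is $P^*$, by continuity.

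For the converse we use the standard theorem on category quantifiers (see [Ch, Theorem 7.5]). It states that if $f$ is a continuous open map of Polish spaces and $A$ is $\mathbf\Sigma^0_\xi$, then
$$\{x:A\cap f^{-1}(x)\text{ is nonmeager in }f^{-1}(x)\}$$
is $\mathbf\Sigma^0_\xi$. For $A=P^*$ this set is $P$, since the fibres of $f$ are nonempty Polish spaces. Taking complements gives the statement for $\mathbf\Pi^0_\xi$.

Finally, composing a continuous reduction to $P^*$ with $\pi\times\dots\times\pi$ gives a continuous reduction to $P$. Conversely, let $(f_1,\dots,f_n)$ be a continuous reduction to $P$, defined on a zero-dimensional Polish space $Z$. Theorem C(4), applied to each family $(Z,f_i)$, gives continuous maps $\tilde f_i:Z\to\mathcal R^*$ with $\pi(\tilde f_i(z))\cong f_i(z)$ for all $z$. Then $(\tilde f_1,\dots,\tilde f_n)$ reduces the same set to $P^*$. ∎

## References

[AFP] T. Adams, S. Ferenczi and K. Petersen, *Constructive symbolic presentations of rank one measure-preserving systems*, Colloq. Math. 150 (2017), 243–255.

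[Ch] R. Chen, *Notes on quasi-Polish spaces*, arXiv:1809.07440.

[Da] A. I. Danilenko, *Rank-one actions, their (C,F)-models and constructions with bounded parameters*, arXiv:1610.09851.

[Fo] M. Foreman, *Models for measure preserving transformations*, Topology Appl. 157 (2010), 1404–1414.

[FGHSW] M. Foreman, S. Gao, A. Hill, C. E. Silva and B. Weiss, *Rank-one transformations, odometers, and finite factors*, arXiv:1910.12645.

[GH1] S. Gao and A. Hill, *A model for rank one measure preserving transformations*, arXiv:1308.2340. Statement numbers refer to the arXiv version.

[GH2] S. Gao and A. Hill, *Topological isomorphism for rank-1 systems*, J. Anal. Math. 128 (2016), 1–49.

[Gl] A. M. Gleason, *Spaces with a compact Lie group of transformations*, Proc. Amer. Math. Soc. 1 (1950), 35–43.

[K1] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[K2] A. S. Kechris, *Global Aspects of Ergodic Group Actions*, Math. Surveys Monogr. 160, Amer. Math. Soc., 2010.
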